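# The exact fluctuation scale of the inhomogeneous corner growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For last-passage percolation with exponential weights of rates $a_i+b_j$, we determine the variance and the nonrandom fluctuation of the passage time up to universal constants, for all sizes and all parameters. We prove uniform tail bounds with the Tracy–Widom exponents. These reduce the error $N^{9/10+p}$ in the main theorem of Emrah, Janjigian and Seppäläinen to the optimal $\sqrt{N\log N}$. We also find all limit laws, and give necessary and sufficient conditions for Tracy–Widom and for Gaussian fluctuations.

## 1. Introduction

A *model* consists of real numbers $a_1,\dots,a_m,b_1,\dots,b_n$ with
$$I:=\min_i a_i+\min_j b_j>0,$$
together with independent exponential weights $w_{ij}$ of rates $a_i+b_j$. Let $G$ be the maximal weight of an up-right path from $(1,1)$ to $(m,n)$. Put $N=m+n$ and
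$$\mathcal M=\min_{-\min a<z<\min b}\Big\{\sum_{i=1}^m\frac1{a_i+z}+\sum_{j=1}^n\frac1{b_j-z}\Big\}.$$

### Previous results

Suppose a model is given for each $(m,n)$, with an arbitrary joint law. The main theorem of Emrah, Janjigian and Seppäläinen [11, Theorem 3.2] states that for each $p>0$, almost surely, for all large $N$,
$$-I^{-1}N^{9/10+p}\le G-\mathcal M\le I^{-1}N^{1/2+p}.\tag{1}$$
They deduce that $G-\mathcal M=o(N)$ when $I\ge cN^{-1/10+\eta}$ for some $c,\eta>0$.

The strongest later estimate I know that allows arbitrary parameters is the two-sided matrix concentration inequality of Bandeira, Cipolloni, Schröder and van Handel [3]. Applied to the matrix in (Q1) below, it gives an error $I^{-1}(N\log N)^{3/4}$ around a free-probability centering.

Sharp results are known for special parameters.

- For equal rates, the Tracy–Widom limit is due to Johansson [13]. Optimal tail and moment bounds are in [4, 10, 15].
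- Limit laws are known for finitely many defects [1, 5] and for regular covariance profiles [8]. They are also known for power-law rates [14].
- With geometric weights, limit laws are known for random parameters [9] and for summable families of critical defects [7].

### New results

Let $\zeta$ be the minimizer defining $\mathcal M$, and put $x_i=(a_i+\zeta)^{-1}$ and $y_j=(b_j-\zeta)^{-1}$. Then $\sum x_i^2=\sum y_j^2$ and $\mathcal M=\sum x_i+\sum y_j$. Define
$$\sigma=\Big(\sum_i x_i^3+\sum_j y_j^3\Big)^{1/3},\qquad \rho=\frac{\max_{i,j}\{x_i,y_j\}}{\sigma}\in(0,1),\qquad \chi=\frac{G-\mathcal M}{\sigma}.$$

**Theorem 1.** There are universal constants $c,C>0$ such that, for every model and every $s\ge0$:

(a) $\mathbb P(\chi\le -s)\le C\exp\big(-c\min\{s^3,\,s^2/\rho^2\}\big)$;

(b) $\mathbb P(\chi\ge s)\le \exp\big(-\tfrac13\min\{s^{3/2},\,s/\rho\}\big)$;

(c) $c\sigma^2\le \operatorname{Var}G\le C\sigma^2$ and $c\sigma\le \mathcal M-\mathbb EG\le C\sigma$.

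Part (b) follows quickly from an identity of Rains [12, 17]. Parts (a) and (c) are the new content. They give the optimal form of (1).

**Theorem 2.** In the setting of (1), put $L=\log N$. There is a universal $C$ such that, almost surely, for all $(m,n)$ with $N$ large,
$$-C\sigma\big(L^{1/3}+\rho L^{1/2}\big)\le G-\mathcal M\le C\sigma\big(L^{2/3}+\rho L\big),\tag{2}$$
$$|G-\mathcal M|\le CI^{-1}\sqrt{N\log N}.\tag{3}$$
In this generality, (3) is optimal on both sides up to the value of $C$. It implies that $G-\mathcal M=o(N)$ almost surely if $I\sqrt{N/\log N}\to\infty$. This condition cannot be replaced by $\liminf I\sqrt{N/\log N}\ge K$ for any finite $K$.

To describe the limit laws, let $\Omega$ be the set of nonzero finite measures on $\mathbb R$ of the form
$$\mu=\gamma\delta_0+\sum_k|t_k|^3\delta_{t_k},$$
with the weak topology. Here $\gamma\ge0$, and $(t_k)$ is an at most countable list of nonzero reals, with repetitions allowed. We call the $t_k$ the *points* of $\mu$. Let $\Omega_1$ be the set of probability measures in $\Omega$. It is a copy of the Thoma simplex.

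The *normalized measure* of a model is the element of $\Omega_1$ with points $x_i/\sigma$ and $-y_j/\sigma$. In (7) we attach an explicit Fredholm determinant $F_\mu$ to each $\mu\in\Omega$.

**Theorem 3.**

(a) For $\mu\in\Omega_1$, $F_\mu$ is a continuous distribution function. If the normalized measures of a sequence of models converge to $\mu$, then $\chi\Rightarrow F_\mu$. The possible limit laws of $\chi$ are exactly the $F_\mu$ with $\mu\in\Omega_1$.

(b) Along any sequence of models, $G$ can be centered and scaled to converge to the GUE Tracy–Widom law $F_2$ if and only if $\rho\to0$. In that case $\chi\Rightarrow F_2$.

(c) It can be centered and scaled to converge to a nondegenerate Gaussian law if and only if $\rho\to1$. In that case $\chi\Rightarrow N(-2,1)$.

**Examples.** Let $m=n$, and let $k\ge1$ columns have rate $1/4$ and the others rate $1$. Then $\operatorname{Var}G\asymp nk^{-1/3}$ for all $k\le n$, and the limit is Tracy–Widom exactly when $k\to\infty$. If instead $a_i=b_i=i^\kappa$ with $\kappa\ge0$, then $\operatorname{Var}G\asymp(\sum_{i\le n}i^{-3\kappa})^{2/3}$, and the limit is Tracy–Widom exactly when $\kappa\le1/3$ (compare [14]).

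**Method.** We first show that the law of $G-\mathcal M$ depends continuously on a measure in $\Omega$. Continuity and superadditivity then show that $G-\mathcal M$ dominates a sum of top eigenvalues of independent deformed GUE matrices. We bound their left tails using two moments of $\operatorname{tr}e^{\theta Y}$ and two Gaussian inequalities.

Constants $c,C$ may change from line to line. They are universal except in Sections 3 and 7.

## 2. Quoted results

Replacing $(a_i,b_j)$ by $(a_i+\zeta,b_j-\zeta)$ does not change the weights. So we assume $\zeta=0$, that is, $a_i=1/x_i$ and $b_j=1/y_j$. Put
$$\Phi(u)=\prod_i(1+x_iu)\Big/\prod_j(1-y_ju).$$

**(Q1) Borodin–Péché** [5, Theorems 1 and 3]. Let $X$ be an $m\times n$ matrix of independent centered complex Gaussians with $\mathbb E|X_{ij}|^2=(a_i+b_j)^{-1}$. Then $G\overset d=\lambda_{\max}(XX^*)$. Moreover, $\mathbb P(G\le s)=\det(1-K)_{L^2(s,\infty)}$ for $s>0$, where
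$$K(s,t)=\frac1{(2\pi \mathrm i)^2}\oint\!\!\oint\frac{\Phi(w)}{\Phi(z)}\,\frac{e^{tz-sw}}{z-w}\,dw\,dz.$$
Here $w$ encircles the $b_j$ in the right half-plane and $z$ encircles the $-a_i$ in the left half-plane, both counterclockwise.

Fredholm determinants always mean Fredholm series. If $|K(s,t)|\le C_1e^{-us-u't}$ with $u+u'>0$, Hadamard's inequality bounds the $j$th term of the series on $(s,\infty)$ by
$$j^{j/2}Q^j/j!,\qquad Q=C_1e^{-(u+u')s}/(u+u').\tag{4}$$

**(Q2) Burke property** [11, §2.3]. Add independent weights $w_{i0}$ of rate $a_i$ and $w_{0j}$ of rate $b_j$, and set $w_{00}=0$. Let $\widehat G$ denote passage times from $(0,0)$. Then $\widehat G(m,n)-\widehat G(m,0)$ is a sum of independent exponentials of rates $b_1,\dots,b_n$.

**(Q3) Ehrhard's inequality** [19]. Let $V$ be a convex function of a Gaussian vector, and let $\mathcal N$ be the standard normal distribution function. Then $t\mapsto\mathcal N^{-1}(\mathbb P(V\le t))$ is concave.

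Consequently, if $t_1<t_2$, $\mathbb P(V\le t_2)\ge\frac12$ and $\mathbb P(V\le t_1)\le\mathcal N(-\alpha)$ with $\alpha>0$, then
$$\mathbb P(V\le t)\le\exp\Big(-\frac{\alpha^2}{2}\Big(\frac{t_2-t}{t_2-t_1}\Big)^2\Big)\qquad(t\le t_1).\tag{5}$$
This use of Ehrhard's inequality is due to Paouris and Valettas [16].

**(Q4) Gaussian correlation inequality** (Royen [18]). Two closed, convex, origin-symmetric sets are nonnegatively correlated under any centered Gaussian measure.

## 3. Continuity in the parameters

Write $\sigma(\mu)=\mu(\mathbb R)^{1/3}$. Every point of $\mu$ has modulus at most $\sigma(\mu)$. For $\mu\in\Omega_1$, put $\rho(\mu)=\max|t_k|$, with $\rho(\delta_0)=0$.

Call $\nu\in\Omega$ a *lattice measure* if $\gamma=0$, it has finitely many points, and $\sum t_k|t_k|=0$. Its points are then the numbers $x_i$ and $-y_j$ of a model with $\mathcal M=\sum|t_k|$. Let $W_\nu=G-\mathcal M$ for this model. By (Q1), the law of $W_\nu$ does not depend on the order of the points.

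**Lemma 4.** The space $\Omega_1$ is compact, and $\rho$ is continuous on it. Lattice measures are dense in $\Omega$, and those of mass one are dense in $\Omega_1$.

*Proof.* Take a sequence in $\Omega_1$. List the positive and the negative points of each term separately, by decreasing modulus, padding with zeros. Pass to a subsequence along which every entry converges. The $k$th entry of each list has modulus at most $k^{-1/3}$. Hence the measures converge to the element of $\Omega_1$ whose points are the nonzero limits, and $\rho$ converges accordingly.

For density, keep the first $l$ points of $\mu$. If $\gamma>0$, add $l$ copies of each of $\pm(\gamma/2l)^{1/3}$. If the resulting list has $D=\sum t_k|t_k|\neq0$, add $J$ copies of $-\operatorname{sgn}(D)\sqrt{|D|/J}$. These carry mass $|D|^{3/2}J^{-1/2}$, which is less than $1/l$ for large $J$. The resulting lattice measures converge to $\mu$. When $\mu\in\Omega_1$, rescale the points by factors tending to one to obtain mass one. ∎

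For $\mu\in\Omega$, define the meromorphic function
$$\Psi_\mu(u)=e^{\gamma u^3/3}\prod_k\Big[(1+t_ku)e^{-t_ku+t_k^2u^2/2}\Big]^{\operatorname{sgn}t_k}.$$
Its poles are the numbers $1/|t_k|$ with $t_k<0$. For a lattice measure it equals $e^{-\mathcal Mu}\Phi(u)$. Its logarithm $h_\mu$ satisfies
$$h_\mu(0)=0,\qquad h_\mu'(u)=\int\frac{u^2}{1+tu}\,\mu(dt).\tag{6}$$
Thus $\nu\to\mu$ implies $\Psi_\nu\to\Psi_\mu$ locally uniformly off $\{u\in\mathbb R:|u|\ge1/\sigma(\mu)\}$.

Put
$$s_*(\mu)=-\sup_{p\in\mathbb R}\int\frac{1-pt}{t^2}\,\mu(dt),$$
where the integrand is $+\infty$ at $t=0$. If $\gamma=0$, $\sum|t_k|<\infty$ and $\sum t_k|t_k|=0$, then $s_*=-\sum|t_k|$. In all other cases $s_*=-\infty$.

For $s>s_*(\mu)$, choose $p$ with $\int(1-pt)t^{-2}\,d\mu>-s$. Let $\Gamma_p$ be an upward contour that meets $\mathbb R$ once, in $[0,1/\sigma(\mu))$, and agrees outside a compact set with the rays $p+re^{\pm \mathrm i\pi/4}$, $r>0$. Let $\check\mu$ be the reflection of $\mu$ in the origin, so that $s_*(\check\mu)=s_*(\mu)$. Define
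$$A_\mu(s)=\frac1{2\pi \mathrm i}\int_{\Gamma_p}\Psi_\mu(u)e^{-su}\,du,\qquad K_\mu(s,t)=\int_0^\infty A_\mu(s+r)A_{\check\mu}(t+r)\,dr,$$
$$F_\mu(s)=\begin{cases}\det(1-K_\mu)_{L^2(s,\infty)},&s>s_*(\mu),\\0,&s\le s_*(\mu).\end{cases}\tag{7}$$
Note that $F_{\check\mu}=F_\mu$. Also $A_{\delta_0}=\mathrm{Ai}$, so $F_{\delta_0}=F_2$.

**Proposition 5.** These integrals and series converge and do not depend on $p$. The function $F_\mu$ is continuous on $\mathbb R$. If lattice measures $\nu_l$ converge to $\mu\in\Omega$, then $\mathbb P(W_{\nu_l}\le s)\to F_\mu(s)$ for every real $s$.

*Proof.* Fix such a sequence, which exists by Lemma 4. Fix $s_0>s_*(\mu)$, and choose $p$ so that $g(t)=(1-pt)/t^2$ satisfies $\int g\,d\mu>-s_0$.

*Step 1: uniform decay.* For $u=p+re^{\mathrm i\pi/4}$ we have $\operatorname{Re}(e^{\mathrm i\pi/4}u)=p/\sqrt2$. So (6) gives
$$\partial_r\log|\Psi_\nu(u)e^{-s_0u}|=-\frac1{\sqrt2}\Big(s_0+\int g_r\,d\nu\Big),\qquad g_r(t)=\frac{\eta_r-pt}{|t+1/u|^2},$$
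where $\eta_r=-\sqrt2\operatorname{Re}(e^{\mathrm i\pi/4}u^2)/|u|^2\to1$ as $r\to\infty$.

Choose a finite $B$ with $\int\min(g,B)\,d\mu>-s_0$. As $r\to\infty$, $\min(g_r,B)$ converges to the continuous function $\min(g,B)$ uniformly on compact sets. Indeed, for large $r$ both equal $B$ on a fixed neighbourhood of $0$, and away from $0$ the claim is clear. Hence there are $\varepsilon,R>0$ such that
$$s_0+\int g_r\,d\nu\ge2\varepsilon\qquad(r\ge R)\tag{8}$$
for $\nu=\mu$ and for $\nu=\nu_l$ with $l$ large.

Let $\kappa=1/(2\sigma(\mu))$, and enlarge $R$ so that $p+R/\sqrt2\ge\kappa$. Form $\Gamma_p$ by joining $\kappa$ to $p+Re^{\pm \mathrm i\pi/4}$ with segments. On the segments, $\Psi_{\nu_l}\to\Psi_\mu$ uniformly. Together with (8), this gives
$$|\Psi_\nu(u)e^{-su}|\le Ce^{-\varepsilon|u|}e^{-\kappa(s-s_0)}\qquad(u\in\Gamma_p,\ s\ge s_0),\tag{9}$$
uniformly over these $\nu$. Therefore $|A_\nu(s)|\le Ce^{-\kappa s}$ and $A_{\nu_l}(s)\to A_\mu(s)$ for $s\ge s_0$. The same holds for the reflected measures. By (4) and dominated convergence, $F_{\nu_l}\to F_\mu$ on $[s_0,\infty)$, and $F_\mu$ is continuous there.

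*Step 2: identification.* For $\nu=\nu_l$, letting $r\to\infty$ in (8) gives $s_0+\mathcal M>0$. So $\Gamma_p$ can be closed to the right, and $A_\nu(s)$ is minus the sum of the residues of $\Phi(u)e^{-(s+\mathcal M)u}$. This sum does not depend on $p$, so neither does its limit $A_\mu(s)$.

We have $\Psi_{\check\nu}(u)=1/\Psi_\nu(-u)$, and $(w-z)^{-1}=\int_0^\infty e^{-r(w-z)}dr$ on the contours of (Q1). It follows that $K_\nu(s,t)=K(s+\mathcal M,t+\mathcal M)$. Hence $F_\nu(s)=\mathbb P(W_\nu\le s)$ for $s\ge s_0$. This proves the proposition on $(s_*,\infty)$.

*Step 3: the endpoint.* Suppose $s_*>-\infty$. Then $\mu$ has a positive point $t$ and a negative point $t'$. Truncate the list of points, and restore $\sum t_k|t_k|=0$ by adding at most one point. The added point tends to zero, so we obtain lattice measures converging to $\mu$ with $\mathcal M\to-s_*$.

In these models $G$ is at least a single weight of rate $\lambda=1/t+1/|t'|$. So $F_\mu(s)\le\lambda(s-s_*)$ for $s>s_*$. This gives continuity at $s_*$. Convergence for $s\le s_*$ follows by monotonicity of distribution functions. ∎

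We have not yet shown that $F_\mu(-\infty)=0$ in general. That will follow from Theorem 1(a).

## 4. Proof of Theorem 1(b)

We follow the proof of Rains' identity in [12]. Let $0\le\theta<\min b_j$. In (Q2), give $w_{i0}$ the rate $a_i+\theta$ instead of $a_i$. Tilting the law by $e^{\theta\widehat G(m,0)}$ restores the rates $a_i$ and produces the factor $\prod(1+x_i\theta)$. Hence (Q2) gives
$$\mathbb Ee^{\theta G}\le\mathbb Ee^{\theta\widehat G(m,n)}=\Phi(\theta).$$
Rescale so that $\sigma=1$. By (6),
$$\mathbb Ee^{\theta\chi}\le e^{2\theta^3/3}\qquad\big(0\le\theta\le1/(2\rho)\big).\tag{10}$$
Markov's inequality with $\theta=\min\{\sqrt{s/2},1/(2\rho)\}$ gives $\mathbb P(\chi\ge s)\le e^{-2\theta s/3}$. This implies (b). ∎

## 5. Proof of Theorem 1(a)

### Comparison with deformed GUE matrices

For a list $x=(x_1,\dots,x_k)$ of positive numbers, put $a_i=1/x_i$, $S=\sum x_i$ and $v=\sum x_i^2$. Define
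$$Y_x=\sqrt v\,H-v\operatorname{diag}(a_i)-S\,\mathbf 1,\qquad\Lambda_x=\lambda_{\max}(Y_x),$$
where $H$ is a $k\times k$ GUE matrix with density proportional to $e^{-\operatorname{tr}H^2/2}$. Then $\Lambda_{\lambda x}=\lambda\Lambda_x$ for $\lambda>0$. For $k=1$, $\Lambda_x$ has law $N(-2x_1,x_1^2)$.

Let $\nu_l$ be the lattice measure whose points are $x_1,\dots,x_k$ and $l$ copies of $-\varepsilon$, where $\varepsilon=\sqrt{v/l}$. Then $\nu_l\to\mu_x:=\sum x_i^3\delta_{x_i}$, and $\mathcal M=S+l\varepsilon$. The matrix in (Q1) can be written as
$$XX^*=\varepsilon E\,(l\mathbf 1+\sqrt l\,H_l)\,E,\qquad E=\operatorname{diag}\big((1+a_i\varepsilon)^{-1/2}\big),$$
where $H_l\Rightarrow H$ by the central limit theorem. Therefore
$$XX^*-\mathcal M\mathbf 1\Rightarrow Y_x,\qquad W_{\nu_l}\Rightarrow\Lambda_x.\tag{11}$$

**Lemma 6.** Partition the list $(x_i)$ of a model into sublists, and separately partition $(y_j)$. Call all these sublists $z^1,\dots,z^r$. Then $G-\mathcal M$ stochastically dominates the sum of independent copies of $\Lambda_{z^1},\dots,\Lambda_{z^r}$.

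*Proof.* For lattice measures $\nu^1,\dots,\nu^r$, the variable $W_{\nu^1+\dots+\nu^r}$ dominates the independent sum of the $W_{\nu^j}$. To see this, concatenate the parameter lists, so that the $r$ models become diagonal blocks of one model. Optimal paths in the blocks extend to one up-right path. The weights are nonnegative, and $\mathcal M=\sum|t_k|$ is additive.

Apply this to the measures $\nu_l^j$ constructed above from $z^j$, reflected when $z^j$ is a sublist of $(y_j)$. Reflection transposes the model, so it preserves the law of $W$. By (11), $W_{\nu_l^j}\Rightarrow\Lambda_{z^j}$.

The sum $\sum_j\nu_l^j$ converges to the lattice measure of the original model. By Proposition 5, applied also to the constant sequence, $W_{\sum_j\nu^j_l}\Rightarrow G-\mathcal M$. Stochastic domination passes to the limit. ∎

### Two moments of an exponential trace

In the next two lemmas, $\sum x_i^3=1$, $\rho=\max x_i$ and $Z_\theta=\operatorname{tr}e^{\theta Y_x}$.

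**Lemma 7.** There are universal $\varepsilon_0,C_0>0$ such that, whenever $\rho^2/\varepsilon_0\le\theta\le\varepsilon_0$,
$$\tfrac14\theta^{-3/2}\le\mathbb EZ_\theta\le\tfrac13\theta^{-3/2},\qquad\operatorname{Var}Z_\theta\le C_0^2.$$

*Proof.* Assume $\rho^2\le\theta\le1/2$. Put
$$R(u)=\frac{\Psi_{\mu_x}(u+\theta)}{\Psi_{\mu_x}(u)}=e^{-S\theta+v\theta u+v\theta^2/2}\prod_i\frac{a_i+u+\theta}{a_i+u}.$$

We first derive moment formulas of Brézin–Hikami type [6]. By continuity we may take the $a_i$ distinct. By the Harish-Chandra–Itzykson–Zuber formula, the eigenvalues of $Y_x+S\mathbf 1$ have density proportional to
$$\Delta(\lambda)\det[e^{-a_i\lambda_j}]\,e^{-|\lambda|^2/2v},$$
where $\Delta$ is the Vandermonde determinant. For fixed $v$, the integral of this expression is a constant times $D(a)=\Delta(a)e^{v|a|^2/2}$.

Let $T_i$ replace $a_i$ by $a_i-\theta$, keeping $v$ and $S$ fixed. Applying $\sum_iT_i$ to the determinant multiplies it by $\sum_je^{\theta\lambda_j}$. Hence
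$$\mathbb EZ_\theta^{\,r}=e^{-rS\theta}D^{-1}\Big(\sum_iT_i\Big)^rD\qquad(r=1,2).$$
Direct computation gives
$$e^{-S\theta}\frac{T_iD}{D}=\frac1\theta\operatorname*{Res}_{u=-a_i}R(u),\qquad T_iR(u)=R(u)\Big(1+\frac{\theta^2}{(u+a_i)^2-\theta^2}\Big).$$

Let $\Sigma_j$ be the upward contour formed by the rays $j+re^{\pm2\pi \mathrm i/3}$, $r\ge0$, and let $\widetilde R(\xi)=R(\xi/\sqrt\theta)$. Since $R$ decays exponentially to the left, the residue sums become
$$\mathbb EZ_\theta=\frac{\theta^{-3/2}}{2\pi \mathrm i}\int_{\Sigma_0}\widetilde R(\xi)\,d\xi,\qquad\operatorname{Var}Z_\theta=\frac1{(2\pi \mathrm i)^2}\int_{\Sigma_1}\!d\xi\int_{\Sigma_0}\!d\eta\,\frac{\widetilde R(\xi)\widetilde R(\eta)}{(\xi-\eta)^2-\theta^3}.\tag{12}$$
Here $\Sigma_1$ encloses all poles of $T_i\widetilde R$, and the points $\xi\pm\theta^{3/2}$ lie to the right of $\Sigma_0$. The two contours are at distance $\sqrt3/2$, so the denominator has modulus at least $5/8$.

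By (6),
$$\log\widetilde R(\xi)=\int_0^1\!\!\int\frac{z^2}{1+qz}\,\mu_x(dt)\,d\tau,\qquad z=\xi+\tau\theta^{3/2},\quad q=\frac t{\sqrt\theta}\in[0,1].$$
For $\xi\in\Sigma_0\cup\Sigma_1$ we have $\phi:=|\arg z|\le2\pi/3$, so $|1+qz|\ge1/2$. Once $|\xi|$ exceeds a universal constant, we also have $\phi\ge7\pi/12$. Then $\cos\phi$ and $\cos2\phi$ are both at most $-1/4$, and
$$\operatorname{Re}\frac{z^2}{1+qz}=\frac{|z|^2(\cos2\phi+q|z|\cos\phi)}{|1+qz|^2}\le-\frac{|z|^2}{4(1+|z|)}.$$
Thus $|\widetilde R(\xi)|\le Ce^{-|\xi|/8}$ on both contours. This bounds the variance in (12).

Finally, $\widetilde R(\xi)\to e^{\xi^2}$ as $\theta\to0$ and $\rho^2/\theta\to0$. By dominated convergence,
$$\theta^{3/2}\mathbb EZ_\theta\to\frac1{2\pi \mathrm i}\int_{\Sigma_0}e^{\xi^2}d\xi=\frac1{2\sqrt\pi}\in\Big(\frac14,\frac13\Big).\qquad∎$$

**Lemma 8.** There is a universal $\rho_0\in(0,1)$ such that, if $\rho\le\rho_0$, then
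$$\mathbb P(\Lambda_x\le-s)\le C\exp\big(-c\min\{s^3,s^2/\rho^2\}\big)\qquad(s\ge0).$$

*Proof.* Let $s_1\ge8/\varepsilon_0$ be a large universal constant, and put $s_2=4\varepsilon_0/\rho^2$. Choose $\rho_0$ so that $s_2\ge s_1$. The range $s\le s_1$ is covered by enlarging $C$.

*The range $s_1\le s\le s_2$.* Put $\theta=4/s$. Lemma 7 applies to both $\theta$ and $2\theta$.

The functions $X\mapsto\lambda_{\max}(XX^*)$ and $X\mapsto\operatorname{tr}e^{\theta XX^*}$ are even and convex. For the second, expand the exponential into powers of Schatten norms. Apply (Q4) to their sublevel sets, and pass to the limit using (11). Since $\Lambda_x$ and $Z_\theta$ have no atoms,
$$\mathbb P(\Lambda_x\le-s,\ Z_\theta\le\theta^{-3/2})\ge\mathbb P(\Lambda_x\le-s)\,\mathbb P(Z_\theta\le\theta^{-3/2})\ge\tfrac23\mathbb P(\Lambda_x\le-s).$$
The last step is Markov's inequality. On the event on the left,
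$$Z_{2\theta}\le e^{-\theta s}Z_\theta\le e^{-4}\theta^{-3/2}\le\mathbb EZ_{2\theta}-\tfrac1{20}\theta^{-3/2}.$$

The variable $Z_{2\theta}$ is a convex function of $H$. By Chebyshev's inequality, (5) applies to it with $t_1=\mathbb EZ_{2\theta}-2C_0$, $t_2=\mathbb EZ_{2\theta}+2C_0$ and $\mathcal N(-\alpha)=1/4$. If $s_1$ is large enough, we obtain
$$\mathbb P(\Lambda_x\le-s)\le\tfrac32e^{-c\theta^{-3}}\le e^{-c's^3}.$$

*The range $s\ge s_2$.* The bound just proved gives $\mathbb P(\Lambda_x\le-s_2)\le\mathcal N(-cs_2^{3/2})$, again for $s_1$ large. Theorem 1(b) and (11) give $\mathbb P(\Lambda_x\le3)\ge1-e^{-1}>1/2$. Apply (5) to $\Lambda_x$, which is convex in $H$:
$$\mathbb P(\Lambda_x\le-s)\le\exp\Big(-cs_2^3\frac{(s+3)^2}{(s_2+3)^2}\Big)\le e^{-c's^2/\rho^2}.\qquad∎$$

### Arbitrary parameters

Rescale the model so that $\sigma=1$, and order $x_1\ge\dots\ge x_m$. Put $\tau_i=\sum_{j\ge i}x_j^3$. Let $k$ be the first index with $x_k^3\le\rho_0^3\tau_k$, or $k=m+1$ if there is none.

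For $i<k$ we have $\tau_{i+1}<(1-\rho_0^3)\tau_i$. If $k>1$, then also $\tau_1<(\rho/\rho_0)^3$. Summing a geometric series gives
$$\sum_{i<k}x_i\le\sum_{i<k}\tau_i^{1/3}\le C\rho.$$

Partition $(x_i)$ into the singletons $x_1,\dots,x_{k-1}$ and, if it is nonempty, the list $x'=(x_k,\dots,x_m)$. Their contributions to the sum in Lemma 6 are bounded as follows.

- The singletons contribute a Gaussian variable with mean at least $-C\rho$ and standard deviation at most $C\rho$. It is below $-s$ with probability at most $Ce^{-cs^2/\rho^2}$.
- Lemma 8 applies to $\tau_k^{-1/3}x'$. Since $\tau_k\le1$ and $x_k\le\rho$,
$$\mathbb P(\Lambda_{x'}\le-s)\le Ce^{-c\min\{s^3/\tau_k,\ s^2/x_k^2\}}\le Ce^{-c\min\{s^3,\ s^2/\rho^2\}}.$$

Partition $(y_j)$ in the same way. Lemma 6 and a union bound over at most four terms prove Theorem 1(a). ∎

## 6. Proofs of Theorems 3(a), 1(c) and 2

**Theorem 3(a).** By Theorem 1(a,b), the laws of $\chi$ over all models form a tight family. Lemma 4 and Proposition 5 then show that each $F_\mu$, $\mu\in\Omega_1$, is a continuous distribution function and is the limit law along any sequence of normalized measures converging to $\mu$. By compactness of $\Omega_1$, there are no other limits. ∎

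**Theorem 1(c).** The tail bounds give $\mathbb E|\chi|^3\le C$, which proves both upper bounds.

Suppose $\operatorname{Var}\chi\to0$ along a sequence of models. Then a subsequence converges in law to a constant, contradicting Theorem 3(a). So $\operatorname{Var}\chi\ge c$.

Insert $e^z\ge1+z+z^2/2+z^3/6$ into (10). This gives $\mathbb E\chi\le-c\theta/2+C\theta^2$ for $0<\theta\le1/2$. A small universal choice of $\theta$ yields $\mathbb E\chi\le-c'$. ∎

**Theorem 2.** There are $N-1$ pairs $(m,n)$ with $m+n=N$, so events of probability $O(N^{-3})$ almost surely occur only finitely often. Thus (2) follows from Theorem 1(a,b).

The minimizer $\zeta$ is at distance at least $I/2$ from one end of its interval. Hence $\sum x_i^2=\sum y_j^2\le4N/I^2$, and
$$\sigma\le2^{1/3}\Big(\sum x_i^2\Big)^{1/2}\le3\sqrt N/I.$$
The lower bound in (3) now follows from (2).

For the upper bound, write $w_{ij}=(g_{ij}^2+\tilde g_{ij}^2)/(2(a_i+b_j))$ with independent standard normals. Then $\sqrt G$ is a $(2I)^{-1/2}$-Lipschitz function of these normals. Also $\mathbb E\sqrt G\le\sqrt{\mathcal M}$ by Theorem 1(c). Gaussian concentration gives
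$$\mathbb P\big(\sqrt G\ge\sqrt{\mathcal M}+\sqrt{3L/I}\big)\le N^{-3}.$$
Taking $z$ to be the midpoint of the interval shows $\mathcal M\le2N/I$. This proves (3).

For optimality, take the models for different $(m,n)$ to be independent, with all rates in the $(m,n)$ model equal to a number $I_n$. For $m=1$, $I_nG$ is a sum of $n$ standard exponentials, and $I_n\mathcal M=(1+\sqrt n)^2$. By Cramér's moderate deviation theorem, each of the two events
$$\pm(G-\mathcal M)\ge I_n^{-1}\sqrt{N\log N}$$
has probability $N^{-1/2+o(1)}$. By the second Borel–Cantelli lemma, both occur infinitely often.

Finally, take $I_n=K\sqrt{\log(n+1)/(n+1)}$. Then $\liminf I\sqrt{N/\log N}=K$, but $|G-\mathcal M|\ge N/K$ infinitely often. ∎

## 7. Proof of Theorem 3(b,c)

On $\Omega_1$, $\rho=0$ only at $\delta_0$, and $\rho=1$ only at $\delta_{\pm1}$. We have $F_{\delta_0}=F_2$, and $F_{\delta_{\pm1}}$ is the law $N(-2,1)$ by (11). So the "if" statements follow from Lemma 4 and Theorem 3(a).

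For the converses, pass to subsequences along which the normalized measures converge. By the convergence of types theorem, it suffices to prove the following.

**Proposition 9.** Let $\mu\in\Omega_1\setminus\{\delta_0\}$. Then $F_\mu$ is not a shifted and scaled copy of $F_2$. If $F_\mu$ is Gaussian, then $\mu=\delta_{\pm1}$.

*Proof.* After a reflection, we may assume that $\mu$ has a positive point. Write $A=A_\mu$, $B=A_{\check\mu}$, $\Psi=\Psi_\mu$ and $h=h_\mu$. The first-order term in the series for $1-F_\mu(s)$ is
$$T(s)=\int_s^\infty(t-s)A(t)B(t)\,dt.$$

For $s\ge0$ we may use $p=0$ in (9). Let $\alpha$ be the smallest pole of $\Psi_{\check\mu}$, and let $k$ be its order. Moving a compact part of $\Gamma_0$ across this pole gives
$$B(s)=q(s)e^{-\alpha s}+O(e^{-\alpha's})\qquad(s\ge0)\tag{13}$$
for some $\alpha'>\alpha$ and a polynomial $q$ of degree $k-1$. The leading coefficient of $q$ is positive, because $\Psi_{\check\mu}>0$ on $(0,\alpha)$.

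*Case 1: $\mu$ also has a negative point.* Then $A$ has an expansion like (13), with some exponent $\beta>0$. So $T(s)\ge ce^{-(\alpha+\beta)s}$ for large $s$. By (4), the remaining terms are $o(e^{-(\alpha+\beta)s})$. The right tail of $F_\mu$ therefore decays only exponentially. This excludes both laws.

*Case 2: all points are positive.* We compute the asymptotics of the moment generating function of a variable $W$ with law $F_\mu$.

*Step 1: bounds on $A$.* Now $\Psi$ is entire. For $w=re^{\mathrm i\phi}$ with $\pi/4\le|\phi|\le\pi/2$,
$$\partial_r\log|\Psi(w)|=\int\frac{r^2(\cos3\phi+tr\cos2\phi)}{|1+tw|^2}\,\mu(dt).$$
Both cosines are nonpositive, and their sum is bounded away from zero. A single positive point therefore contributes at most $-c$ for large $r$. So $\Psi$ decays exponentially in these sectors, and we can deform $\Gamma_0$ to a vertical line:
$$A(s)=\frac1{2\pi}\int_{\mathbb R}\Psi(u+\mathrm i\tau)e^{-s(u+\mathrm i\tau)}\,d\tau\qquad(s,u\ge0).$$
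Within this proof, use the right side to define $A(s)$ for $s<0$ too. It does not depend on $u\ge0$.

Let $t_1$ be a point of $\mu$. The product formula gives
$$\frac{|\Psi(u+\mathrm i\tau)|}{\Psi(u)}=e^{-\gamma u\tau^2}\prod_j\Big(1+\frac{t_j^2\tau^2}{(1+t_ju)^2}\Big)^{1/2}e^{-t_j^2\tau^2/2}\le(1+t_1^2\tau^2)^{1/2}e^{-t_1^2\tau^2/2}.$$
This bound and Fourier inversion yield
$$|A(s)|\le C\Psi(u)e^{-us}\quad(u\ge0),\qquad\int_{\mathbb R}s^je^{us}A(s)\,ds=\Psi^{(j)}(u)\quad(u>0).\tag{14}$$

*Step 2: the moment generating function.* We have $|B(t)|\le Ce^{-\alpha t/2}$ for $t\ge0$. So for $s\ge0$ and every $u\ge0$, (4) holds with $Q\le C\Psi(u)e^{-(u+\alpha/2)s}$. The choice $u=0$ gives a bounded $Q$. Using the better of $u=0$ and $u=\theta/2$, we obtain
$$|1-F_\mu(s)-T(s)|\le C\Psi(\theta/2)^2e^{-(\theta+\alpha)s}\qquad(s,\theta\ge0).$$

Fix $\alpha''\in(\alpha,\alpha')$. By Fubini's theorem, (13) and (14), as $\theta\to\infty$,
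$$\begin{aligned}\theta\,\mathbb Ee^{\theta W}&=\int_0^\infty e^{\theta t}A(t)B(t)\,dt+O\big(\theta^2\Psi(\theta/2)^2\big)\\&=\big(q(\partial)\Psi\big)(\theta-\alpha)+O\big(\Psi(\theta-\alpha'')\big)+O\big(\theta^2\Psi(\theta/2)^2\big).\end{aligned}$$

By (6), $h'(u)/u$ is positive and nondecreasing on $(0,\infty)$. Hence so is $h(u)/u^2$. It follows that $h'(u)\ge cu$ and $h(u)\ge cu^2$ for $u\ge1$, and that $2h(\theta/2)\le\frac23h(\theta-\alpha)$ for large $\theta$. So both error terms are $o(\Psi(\theta-\alpha))$.

Also $h'''(u)=2\int(1+tu)^{-3}\mu(dt)$. Thus $h'(u)\le u^2$, $0\le h''(u)\le2u$, and each higher derivative is bounded. Consequently $\Psi^{(j)}(u)\sim h'(u)^j\Psi(u)$. We conclude that
$$\log\mathbb Ee^{(u+\alpha)W}=h(u)+(k-1)\log h'(u)-\log u+O(1)\qquad(u\to\infty).\tag{15}$$

*Step 3: comparison with the two laws.* The Tracy–Widom tail satisfies $1-F_2(s)\asymp s^{-3/2}e^{-4s^{3/2}/3}$ as $s\to\infty$ [2]. By Laplace's method, $\int e^{\theta s}\,dF_2(s)\asymp\theta^{-3/2}e^{\theta^3/12}$.

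So if $W$ is of Tracy–Widom type, the left side of (15) equals $P(u)-\frac32\log u+O(1)$ for a cubic polynomial $P$. If $W$ is Gaussian, it equals a quadratic polynomial $P(u)$. In both cases $h-P=O(\log u)$, and
$$h(u)-P(u)\le\begin{cases}-\frac12\log u+O(1)&\text{in the Tracy–Widom case},\\ \log u+O(1)&\text{in the Gaussian case}.\end{cases}\tag{16}$$

Take any $J\ge1$ points $t_1,\dots,t_J$ from the list of $\mu$, and set
$$f(u)=h(u)-P(u)-\sum_{j\le J}\log(1+t_ju).$$
Then $f=O(\log u)$ and $f''''(u)=-6\sum_{j>J}t_j^4(1+t_ju)^{-4}\le0$.

So $f'''$ is nonincreasing, and the growth bound forces its limit to be $0$. Hence $f'''\ge0$. The same argument gives $f''\le0$, and then $f'\ge0$. Therefore
$$h(u)-P(u)\ge J\log u-O(1).$$

This contradicts (16) in the Tracy–Widom case. In the Gaussian case it shows that $\mu$ has exactly one point. Moreover $\gamma u^3/3\le h(u)=O(u^2)$ forces $\gamma=0$. Hence $\mu=\delta_1$. ∎
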